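\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of nonlocal Hamilton-Jacobi equations]{A short proof of periodic homogenization for coercive nonlocal Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bardi, Cesaroni and Topp on periodic homogenization of parabolic Hamilton-Jacobi equations with a superlinear Hamiltonian and a nonlocal diffusion of order $\sigma\in(0,2)$. We take the nonlocal term, rather than the time derivative, as the unknown constant of the cell problem. The effective equation is then linear in the nonlocal term and has the same structure as the oscillating one, so one elementary comparison argument covers both. No differentiability of the correctors is needed, and convergence is proved for all orders at once.
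\end{abstract}

\maketitle

\section{Introduction.}

We consider the limit as $\epsilon\to0$ of the solutions of the Cauchy problem
\begin{equation}\label{eq}
u^\epsilon_t-a\Big(x,\frac x\epsilon\Big)\I(u^\epsilon,x)+H\Big(x,\frac x\epsilon,Du^\epsilon\Big)=0\quad\text{in }Q_T,\qquad u^\epsilon(\cdot,0)=u_0 .
\end{equation}
Here $Q_T=\R^N\times(0,T]$, $u_0\in BUC(\R^N)$, the functions $a>0$ and $H$ are periodic in their second variable, and
\begin{equation}\label{operator}
\I(u,x)=\int_{\R^N}\big[u(x+z)-u(x)-\1(z)\langle Du(x),z\rangle\big]\frac{k(z)}{|z|^{N+\sigma}}\,dz .
\end{equation}
The order $\sigma$ lies in $(0,2)$. The function $\1$ is the indicator of the unit ball $B$ if $\sigma\ge1$, and is zero if $\sigma<1$. For a suitable constant $C_{N,\sigma}>0$, the choice $k\equiv C_{N,\sigma}$ gives $-(-\Delta)^{\sigma/2}$. The Hamiltonian grows like $|p|^m$ with $m>1$ and need not be convex.

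Bardi, Cesaroni and Topp \cite[Theorems 5.3, 6.3 and 7.2]{BCT} proved that $u^\epsilon$ converges locally uniformly to the solution of an effective problem
\begin{equation}\label{eff}
u_t+\bar H(x,Du,\I(u,x))=0\quad\text{in }Q_T,\qquad u(\cdot,0)=u_0 .
\end{equation}
The number $\bar H(x,p,l)$ is the only constant $c$ for which the cell problem
\begin{equation}\label{cellH}
-a(x,y)\big(l+\LL(\psi,y)\big)+H(x,y,p+\nu D\psi)=c,\qquad y\in\T^N,
\end{equation}
has a solution $\psi$, called a corrector. The operator $\LL$ and the number $\nu$ depend on the order:
\begin{itemize}
\item if $\sigma<1$, then $\LL=0$ and $\nu=1$;
\item if $\sigma=1$, then $\LL=-(-\Delta)^{1/2}-\langle b,D\rangle$ and $\nu=1$, with $b$ given by \eqref{drift};
\item if $\sigma>1$, then $\LL=-(-\Delta)^{\sigma/2}$ and $\nu=0$.
\end{itemize}

The main difficulty in \cite{BCT} is comparison for \eqref{eff} when $\sigma\le1$, because $\bar H$ couples $x$ and $\I$ in a nonlinear and implicit way. It is overcome there by a comparison theorem based on H\"older estimates for regularized subsolutions and on a polynomial bound for the modulus of continuity of $\bar H$. For $\sigma=1$ this bound comes from a Lipschitz estimate on the corrector, obtained by the weak Bernstein method of \cite{BLT}, and from the $C^{1,\alpha}$ theory of Silvestre \cite{Sil}. The case $\sigma>1$ uses elliptic regularity, the strong maximum principle and the Fredholm alternative.

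\smallskip

Our purpose is to prove the same theorem without these tools. Set
\begin{equation}\label{defh}
h(x,y,p,\tau)=\frac{\tau+H(x,y,p)}{a(x,y)} .
\end{equation}
Then the equation in \eqref{eq} is $h(x,x/\epsilon,Du^\epsilon,u^\epsilon_t)=\I(u^\epsilon,x)$, and \eqref{cellH} with $c=-\tau$ is
\begin{equation}\label{cell}
h(x,y,p+\nu D\psi,\tau)=l+\LL(\psi,y),\qquad y\in\T^N .
\end{equation}
We regard $\tau$ as given and \emph{$l$ as the unknown constant}, say $l=G(x,p,\tau)$. The effective equation becomes
\begin{equation}\label{effG}
G(x,Du,u_t)=\I(u,x).
\end{equation}
The nonlocal term is now linear and translation invariant, so it cancels when variables are doubled. In exchange the equation is nonlinear in $u_t$. This does no harm, since the time derivative of the test function can be kept bounded.

All that comparison requires of $G$, besides monotonicity in $\tau$, is one inequality, condition \eqref{F2} below. For $h$ this inequality holds uniformly in the gradient. It therefore passes from $h$ to $G$ whatever the size of $D\psi$, and we never need to know how the corrector depends on $(x,p,\tau)$. The only regularity we use is a H\"older bound for $\psi$, proved in a few lines. The inf- and sup-convolutions of $\psi$ then play the role of classical correctors, both in the study of $G$ and in the passage to the limit.

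The result is Theorem \ref{main}. It contains the three homogenization theorems of \cite{BCT}, and for $\sigma=1$ it replaces their Lipschitz assumption by H\"older continuity in the fast variable. From the literature we use only the basic facts on viscosity solutions listed in Section \ref{notion}. We neither use nor reprove two other results of \cite{BCT}: the comparison theorem for general operators $F(x,Du,\I u)$, and the smoothness and uniqueness of correctors for $\sigma\ge1$.

\smallskip

The general scheme is that of Lions, Papanicolaou and Varadhan \cite{LPV} and Evans \cite{E1,E2}, with the half-relaxed limits of \cite{BP}. Division by $a$ already appears in \cite{BCT}, where it gives comparison for \eqref{eq} and for the explicit effective equation of the case $\sigma>1$. As far as we know, exchanging the roles of $c$ and $l$, which extends this to the implicit cases, is new. The other devices are known. Multiplying a subsolution by $\mu<1$ is classical, and is used for nonlocal equations in \cite{BKLT,CLLT}. Our fixed penalization in time is a form of the sup-convolution in time of \cite{BCT}, and the localization comes from \cite{BI}. The H\"older bound follows the idea of \cite{CDLP,BKLT}, and Lemma \ref{scaling} is the computation of \cite[Section 4]{BCT}. For inf- and sup-convolutions see \cite{LasL,CS}.

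Earlier homogenization results for nonlocal viscosity solutions are due to Arisawa \cite{Ar} and Schwab \cite{Sch}. After \cite{BCT}, Ciomaga, Ghilli and Topp \cite{CGT} treated Bellman equations of order one with oscillating kernels, again through Lipschitz estimates on the correctors. Rates of convergence for Bellman equations were derived from $C^{\sigma+\alpha}$ estimates in \cite{RT,CRT}. Our argument uses that the diffusion is a scalar multiple of a fixed operator, and does not cover those problems.

\smallskip

Section \ref{prelim} contains the assumptions and the properties of $h$, and Section \ref{seccomp} the comparison principle. We construct $G$ in Section \ref{seccell} and prove convergence in Section \ref{sechom}.

\section{Preliminaries}\label{prelim}

\subsection{Assumptions.}\label{assumptions}

The following hypotheses are in force throughout. The function $a$ is uniformly continuous, $k\ge0$ is bounded and measurable, $H$ is continuous, and
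\begin{gather}
0<a_0\le a\le a_0^{-1},\qquad k\text{ is continuous at }0,\qquad k(0)=C_{N,\sigma};\tag{\textbf{E}}\label{E}\\
H(\cdot,\cdot,0)\text{ is bounded},\qquad a(x,\cdot)\text{ and }H(x,\cdot,p)\text{ are $\Z^N$-periodic}.\tag{\textbf{H0}}\label{H0}
\end{gather}
Write $X=(x,y)$. There are $m>1$, $b_0,C_0>0$ and a modulus $\omega$ such that
\begin{gather}
\mu H(X,p/\mu)-H(X,p)\ge(1-\mu)(b_0|p|^m-C_0)\quad\text{for all }\mu\in(0,1),\tag{\textbf{H1}}\label{H1}\\
|H(X,p)-H(X',p')|\le\omega(|X-X'|)(1+R^m)+\omega(|p-p'|)(1+R^{m-1}),\tag{\textbf{H2}}\label{H2}
\end{gather}
the latter whenever $|p|,|p'|\le R$. If $\sigma=1$ we also assume that the limit
\begin{equation}\label{drift}
b=\lim_{\rho\to0}\int_{B\setminus B_\rho}\frac{k(z)-k(0)}{|z|^{N+1}}\,z\,dz
\end{equation}
exists and that, for some $\alpha\in(0,1]$ and $L>0$,
\begin{equation}\label{holder}
|a(x,y)-a(x,y')|+\frac{|H(x,y,p)-H(x,y',p)|}{1+|p|^m}\le L|y-y'|^\alpha .
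\end{equation}

For $\sigma\ne1$ these are the hypotheses of \cite{BCT}. For $\sigma=1$ they are weaker. Indeed, in \cite{BCT} the function $k$ is even or Dini continuous at $0$, which gives \eqref{drift}, and $a,H$ satisfy a Lipschitz condition in all variables, which gives \eqref{holder} with $\alpha=1$. Our convention $\1=0$ for $\sigma<1$ is that of \cite[Section 6]{BCT}. Keeping the compensator would add to $H$ a term $a(X)\langle e,p\rangle$ with $e\in\R^N$ fixed, and this preserves \eqref{H0}--\eqref{H2}.

We will use two consequences of the assumptions:
\begin{equation}\label{growth}
|H(X,p)|\le C(1+|p|^m),\qquad \lim_{|p|\to\infty}\ \inf_X\frac{H(X,p)}{|p|}=+\infty .
\end{equation}
The first follows from \eqref{H0} and \eqref{H2} by going from $0$ to $p$ in steps of length at most one. For the second, put $\theta(p)=(H(X,p)-C_0)/|p|$. This function is bounded on $1\le|p|\le2$, uniformly in $X$, and \eqref{H1} with $\mu=1/2$ gives $\theta(2p)\ge\theta(p)+b_0/2$ for $|p|\ge1$.

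\subsection{Notion of solution.}\label{notion}

Let $\I(u,p,x)$ be the integral \eqref{operator} with $Du(x)$ replaced by $p$, and define $\LL(\psi,q,y)$ likewise. Suppose that a bounded Borel function $u$ is touched from above near $x$ by a $C^2$ function with gradient $p$ at $x$. Then the positive part of the integrand is integrable, so $\I(u,p,x)\in[-\infty,+\infty)$ is well defined, as in \cite{CS}. The symmetric statement holds for touching from below.

Our evolution equations have the form
\begin{equation}\label{eqF}
F(x,Du,u_t)=\I(u,x)\quad\text{in }Q_T,
\end{equation}
with $F$ continuous and increasing in its last variable.

\begin{defi}\label{visc}
A bounded u.s.c.\ function $u$ on $\bar Q_T$ is a subsolution of \eqref{eqF} if
\[
F\big(x,D\phi(x,t),\phi_t(x,t)\big)\le\I\big(u(\cdot,t),D\phi(x,t),x\big)
\]
whenever $\phi$ is $C^2$ near $(x,t)\in Q_T$ and $u-\phi$ has a local maximum there, relative to $Q_T$. Supersolutions are bounded, l.s.c., and satisfy the opposite inequality at local minima. A solution is both a sub- and a supersolution. Stationary equations on $\T^N$ involving $\LL$ are understood in the same way, for periodic functions on $\R^N$.
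\end{defi}

This is equivalent to the definition of \cite{BI,BCT}, in which $\phi$ replaces $u$ in the part $|z|<\delta$ of the integral. Indeed, at a maximum point that modified integral decreases to ours as $\delta\downarrow0$, by monotone convergence. We use three standard facts; see \cite{BI} for the first two and \cite{Ish,Imb,Mou} for the third.
\begin{itemize}
\item[(V1)] In Definition \ref{visc} it suffices to consider $\phi\in C^2_b(\bar Q_T)$ and global extrema, with $\I(\phi(\cdot,t),x)$ on the right-hand side.
\item[(V2)] (Stability.) If the left-hand sides of the equations converge locally uniformly, a uniform limit of solutions solves the limit equation.
\item[(V3)] (Perron's method.) Let $W$ be the supremum of all subsolutions $w$ with $w(\cdot,0)\le u_0$ or, in the stationary case, of all periodic subsolutions. If $W$ is bounded, its upper envelope $W^*$ is a subsolution and its lower envelope $W_*$ is a supersolution.
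\end{itemize}

To localize we use $\chi_\beta(x)=|\beta x|^2/(1+|\beta x|^2)$, which tends to $1$ at infinity. As $\beta\to0$ we have $\chi_\beta\to0$ pointwise and, by Taylor's formula and dominated convergence,
\begin{equation}\label{chi}
|D\chi_\beta|_\infty+|\I(\chi_\beta,\cdot)|_\infty\to0 .
\end{equation}

\subsection{The structure condition.}

\begin{defi}
A continuous function $F(X,p,\tau)$ on $\R^n\times\R^N\times\R$ is \emph{admissible} if it has the following three properties. It is bounded on sets where $(p,\tau)$ is bounded. It satisfies
\begin{equation}\tag{\textbf{F1}}\label{F1}
F(X,p,\tau+s)\ge F(X,p,\tau)+a_0s\quad\text{for }s\ge0 .
\end{equation}
Finally, with $C_*=1+C_0/a_0$, for all $\mu\in(0,1)$ and $R>0$ there is $r>0$ such that
\begin{equation}\tag{\textbf{F2}}\label{F2}
F(X',p',\mu\tau)\le\mu F(X,p,\tau)+C_*(1-\mu)\quad\text{if }|X'-X|+|p'-\mu p|\le r,\ |\tau|\le R .
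\end{equation}
\end{defi}

Note that \eqref{F2} puts no restriction on the size of $p$.

\begin{lema}\label{hadm}
The function $h$ in \eqref{defh} is admissible. It is uniformly continuous on sets where $(p,\tau)$ is bounded.
\end{lema}

\begin{proof}
By \eqref{H2}, \eqref{growth} and the uniform continuity of $1/a$, there is a modulus $\omega_R$ such that
\[
|h(X',p',\tau)-h(X,p,\tau)|\le\omega_R(r)(1+|p|^m)\quad\text{if }|X'-X|+|p'-p|\le r\le1,\ |\tau|\le R .
\]
All claims except \eqref{F2} are now clear. In the situation of \eqref{F2}, this estimate and \eqref{H1} give
\begin{align*}
h(X',p',\mu\tau)&\le h(X,\mu p,\mu\tau)+\omega_R(r)(1+|\mu p|^m)\\
&\le\mu h(X,p,\tau)+(1-\mu)\big(C_0/a_0-a_0b_0|\mu p|^m\big)+\omega_R(r)(1+|\mu p|^m).
\end{align*}
It suffices to choose $r\le1$ with $\omega_R(r)\le(1-\mu)\min\{1,a_0b_0\}$.
\end{proof}

\section{Comparison principle and well-posedness}\label{seccomp}

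We first show that the initial condition automatically holds uniformly in $x$.

\begin{lema}\label{barrier}
Let $F$ be admissible and $u_0\in BUC(\R^N)$. Let $u$ be a subsolution and $v$ a supersolution of \eqref{eqF}. There is a modulus $\omega_0$ such that
\[
u(\cdot,0)\le u_0\ \Rightarrow\ u(x,t)\le u_0(x)+\omega_0(t),\qquad v(\cdot,0)\ge u_0\ \Rightarrow\ v(x,t)\ge u_0(x)-\omega_0(t).
\]
It depends only on $u_0$, $\I$, $a_0$ and the bounds on $|F(\cdot,p,0)|_\infty$ for bounded $p$.
\end{lema}

\begin{proof}
Given $\eta>0$, take $g_\eta\in C^2_b(\R^N)$ with $|g_\eta-u_0|\le\eta$. By \eqref{F1} there is $C_\eta>0$ such that
\begin{equation}\label{Ceta}
\pm F(x,p,\pm C_\eta)\ge|\I(g_\eta,\cdot)|_\infty+1\quad\text{for all $x$ and all }|p|\le|Dg_\eta|_\infty+1 .
\end{equation}
Suppose that $w=u-g_\eta-\eta-C_\eta t$ is positive somewhere, and fix $M>\sup w$. For small $\beta$, the function $w-M\chi_\beta$ attains a positive maximum, necessarily at a point with $t>0$. There
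\[
F(x,Dg_\eta+MD\chi_\beta,C_\eta)\le\I(g_\eta+M\chi_\beta,x),
\]
which contradicts \eqref{chi} and \eqref{Ceta} for small $\beta$. So $u\le u_0+2\eta+C_\eta t$. The bound on $v$ is symmetric, and we take $\omega_0(t)=\inf_{\eta>0}(2\eta+C_\eta t)$.
\end{proof}

\begin{teo}[Comparison]\label{comparison}
Let $F$ be admissible, and let $u$ and $v$ be a sub- and a supersolution of \eqref{eqF}. If $u(\cdot,0)\le u_0\le v(\cdot,0)$ for some $u_0\in BUC(\R^N)$, then $u\le v$ in $\bar Q_T$.
\end{teo}

\begin{proof}
Suppose that $u-v=4d>0$ at some point. Fix $\mu\in(0,1)$ so close to $1$ that
\[
(1-\mu)|u|_\infty+cT\le d,\qquad\text{where }c=2C_*(1-\mu)/a_0 .
\]
By Lemma \ref{barrier} we can fix $\rho>0$ such that $u(x,t)-v(x',t')\le d$ whenever $|x-x'|,t,t'\le\rho$. Put $M=1+|u|_\infty+|v|_\infty$ and consider on $\bar Q_T\times\bar Q_T$ the function
\[
\Phi=\mu u(x,t)-v(x',t')-ct'-\frac{M(t-t')^2}{\rho^2}-\frac{|x-x'|^2}{\beta}-M\chi_\beta(x').
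\]
Only $\beta$ will tend to zero.

For small $\beta$ we have $\sup\Phi>2d$. The supremum is attained, since $\Phi<0$ outside a compact set. At a maximum point $|t-t'|\le\rho$ and $|x-x'|\le\sqrt{M\beta}\le\rho$. If $t$ or $t'$ were zero, the choice of $\rho$ would give $\Phi\le2d$. Hence $t,t'>0$. Set
\[
\tau=2M(t-t')/\rho^2,\qquad p=2(x-x')/\beta,\qquad p'=p-MD\chi_\beta(x').
\]
Translating $x$ and $x'$ by the same vector $z$ does not increase $\Phi$. Integrating this inequality in $z$, we get
\[
\I(\mu u(\cdot,t),p,x)\le\I(v(\cdot,t'),p',x')+M\I(\chi_\beta,x').
\]
The two viscosity inequalities, \eqref{chi} and \eqref{F1} now yield, as $\beta\to0$,
\[
\mu F(x,p/\mu,\tau/\mu)\le F(x',p',\tau-c)+o(1)\le F(x',p',\tau)-2C_*(1-\mu)+o(1).
\]
Since $|\tau|\le2M/\rho$ and $|x'-x|+|p'-p|\to0$, this contradicts \eqref{F2}.
\end{proof}

\begin{prop}\label{existence}
For each $\epsilon>0$, problem \eqref{eq} has a unique solution $u^\epsilon$. For a modulus $\omega_0$ independent of $\epsilon$,
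\begin{equation}\label{initial}
|u^\epsilon(x,t)-u_0(x)|\le\omega_0(t)\quad\text{in }\bar Q_T .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{hadm}, $F(x,p,\tau)=h(x,x/\epsilon,p,\tau)$ is admissible, and the bounds used in Lemma \ref{barrier} do not depend on $\epsilon$. By \eqref{Ceta}, each function $g_\eta-\eta-C_\eta t$ is a subsolution lying below $u_0$. Together with Lemma \ref{barrier}, this shows that the function $W$ in (V3) satisfies $|W-u_0|\le\omega_0(t)$. So $W^*=W_*=u_0$ at $t=0$. Theorem \ref{comparison} gives $W^*\le W_*$, so that $W$ is a solution, and it also gives uniqueness.
\end{proof}

\section{The cell problem and the effective operator}\label{seccell}

Put $\gamma=1$ if $\sigma<1$. If $\sigma=1$, fix $\gamma\in(1-\alpha/m,1)$, with $\alpha$ as in \eqref{holder}.

\begin{prop}[Cell problem]\label{propcell}
For each $(x,p,\tau)$ there is a constant $l$, with $|l|\le|h(x,\cdot,p,\tau)|_\infty$, for which \eqref{cell} has a solution $\psi\in C(\T^N)$. If $\sigma\le1$ we can take $\psi\in C^{0,\gamma}$. If $\sigma>1$ we can take $l=\int_{\T^N}h(x,y,p,\tau)\,dy$.
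\end{prop}

\begin{proof}
Write $g(y,q)=h(x,y,p+q,\tau)$ and $M_0=|g(\cdot,0)|_\infty$.

\smallskip\noindent\emph{Case $\sigma\le1$.} For $\delta>0$ consider
\[
\delta w+g(y,Dw)=\LL(w,y)\quad\text{in }\T^N .
\]
The constant $-M_0/\delta$ is a subsolution. Every subsolution is at most $M_0/\delta$, as one sees by testing with a constant at its maximum. By (V3), the supremum $w=w^\delta$ of all subsolutions satisfies $w=w^*$ and $|\delta w|\le M_0$. It is a subsolution, and $w_*$ is a supersolution.

We claim that $w(y)-w(y_0)\le\Lambda|y-y_0|^\gamma$ for all $y,y_0$, with $\Lambda$ independent of $\delta$. If this fails for some $\Lambda$ and $y_0$, then $w-\Lambda|\cdot-y_0|^\gamma$ attains its maximum over $\R^N$ at a point $y\ne y_0$. Periodicity forces $|y-y_0|\le\sqrt N$. So the gradient $q$ of the test function at $y$ satisfies
\[
|q|=\gamma\Lambda|y-y_0|^{\gamma-1}\ge\gamma\Lambda N^{(\gamma-1)/2}.
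\]
Moreover $\LL(w,q,y)\le C|q|$, with $C$ independent of $\delta$ and $\Lambda$. This is trivial for $\sigma<1$. For $\sigma=1$ it holds because the increments of $w$ at $y$ are at most those of the test function, and $(-\Delta)^{1/2}|\cdot|^\gamma$ is a finite multiple of $|\cdot|^{\gamma-1}$, by scaling and since $\gamma<1$. Thus $g(y,q)\le M_0+C|q|$. By \eqref{growth} this is impossible for large $\Lambda$, and the claim follows.

In particular $w^\delta$ is continuous, hence a solution. Along a sequence $\delta\to0$, the functions $w^\delta-w^\delta(0)$ converge uniformly to some $\psi\in C^{0,\gamma}$, and $-\delta w^\delta$ converges uniformly to a constant $l$. We conclude by (V2).

\smallskip\noindent\emph{Case $\sigma>1$.} The equation is $\LL(\psi,\cdot)=g(\cdot,0)-l$, and we let $l$ be the mean of $g(\cdot,0)$. If $w$ is smooth and periodic with mean zero, then at a maximum point $y$
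\[
-\LL(w,y)\ge c\int_{[0,1]^N}\big(w(y)-w(y+z)\big)\,dz=c\max w,
\]
where $c=c(N,\sigma)>0$. The same applies to $-w$, so $c|w|_\infty\le|\LL(w,\cdot)|_\infty$. Approximate $g(\cdot,0)-l$ uniformly by trigonometric polynomials $g_j$ of mean zero. Since $\LL$ multiplies $e^{2\pi i\langle n,y\rangle}$ by $-|2\pi n|^\sigma$, we have $g_j=\LL(w_j,\cdot)$ for trigonometric polynomials $w_j$ of mean zero. By the estimate, $(w_j)$ is uniformly Cauchy. Its limit is a solution by (V2).
\end{proof}

Next we build a substitute for a classical corrector. Let $\FF_M$ be the set of continuous functions $f:\R^N\to\R$ that are differentiable at $0$ and satisfy
\[
|f|_\infty\le M,\qquad|Df(0)|\le M,\qquad|f(z)-\langle Df(0),z\rangle|\le M|z|^2\quad\text{for all }z .
\]
For such $f$, both $\I(f,0)$ and $\LL(f,0)$ are finite. Since $f$ lies between two paraboloids tangent at $0$, it can serve as a test function. For instance, if $\psi$ is a subsolution of \eqref{cell} and $\psi(y+z)-\psi(y)\le f(z)$ for all $z$, then Definition \ref{visc} gives $h(x,y,p+\nu Df(0),\tau)\le l+\LL(f,0)$.

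\begin{lema}\label{regular}
Let $(x,p,\tau)$ and $l$ be as in Proposition \ref{propcell}, and let $\eta>0$. There are $M>0$ and $\Psi^+\in C(\T^N)$ such that for every $y$ some $f\in\FF_M$ satisfies
\begin{equation}\label{Psi}
\Psi^+(y+z)-\Psi^+(y)\le f(z)\ \text{ for all }z,\qquad h(x,y,p+\nu Df(0),\tau)\ge l+\LL(f,0)-\eta .
\end{equation}
The same holds for some $\Psi^-\in C(\T^N)$, with both inequalities reversed and $+\eta$ in place of $-\eta$.
\end{lema}

\begin{proof}
Let $\psi$ be given by Proposition \ref{propcell}. For large $\lambda$ set
\[
\Psi^+(y)=\min_{y'\in\R^N}\big\{\psi(y')+\lambda|y-y'|^2\big\}.
\]
This function is continuous and periodic, and $\min\psi\le\Psi^+\le\psi$. Given $y$, let $y'$ be a minimizer, and put $d=|y-y'|$, $q=2\lambda(y-y')$ and
\[
f(z)=\min\big\{\psi(y'+z)-\psi(y'),\ \langle q,z\rangle+\lambda|z|^2\big\}.
\]
Using $y'+z$ and $y'$ as competitors for $\Psi^+(y+z)$, we obtain the first inequality in \eqref{Psi}. In particular $|f|\le\osc\psi$. The minimality of $y'$ gives
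\begin{equation}\label{minimal}
\lambda d^2\le\psi(y)-\psi(y'),\qquad\psi(y'+z)-\psi(y')\ge\langle q,z\rangle-\lambda|z|^2\quad\text{for all }z .
\end{equation}
So $Df(0)=q$ and $f\in\FF_M$, with $M$ depending only on $\lambda$ and $\osc\psi$. Since $\psi$ is a supersolution, \eqref{minimal} also gives
\[
h(x,y',p+\nu q,\tau)\ge l+\LL(\psi,q,y')\ge l+\LL(f,0).
\]

It remains to see that replacing $y'$ by $y$ on the left causes an error that vanishes as $\lambda\to\infty$, uniformly in $y$. By \eqref{minimal}, $d\to0$ uniformly, and we may assume $d>0$. If $\sigma\le1$, then $\lambda d^2\le Cd^\gamma$, so $|q|\le2Cd^{\gamma-1}$. Thus for $\sigma\ne1$ the vector $\nu q$ stays bounded, and the uniform continuity of $h$ suffices. For $\sigma=1$, by \eqref{holder} and \eqref{growth} the error is at most $C'd^\alpha(1+d^{m(\gamma-1)})$, which tends to zero by the choice of $\gamma$.

The argument for $\Psi^-(y)=\max_{y'}\{\psi(y')-\lambda|y-y'|^2\}$ is symmetric.
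\end{proof}

\begin{prop}[Effective operator]\label{propG}
For each $(x,p,\tau)$ there is exactly one constant $l=G(x,p,\tau)$ for which \eqref{cell} has a solution in $C(\T^N)$. The function $G$ is admissible.
\end{prop}

\begin{proof}
Fix $(x',p',\tau')$ and $\eta>0$, and take the corresponding $l'$, $M$ and $\Psi^\pm$ from Proposition \ref{propcell} and Lemma \ref{regular}. Let $(l,\psi)$ be any solution of \eqref{cell} with data $(x,p,\tau)$, and let $\mu\in(0,1]$.

Take a maximum point $y$ of $\mu\psi-\Psi^+$, the associated $f\in\FF_M$, and $q=Df(0)/\mu$. Then $\psi(y+z)-\psi(y)\le f(z)/\mu$ for all $z$, so
\[
\mu h(x,y,p+\nu q,\tau)\le\mu l+\LL(f,0).
\]
Combining this with \eqref{Psi}, we find
\begin{equation}\label{transfer}
l'-\mu l\le\eta+h(x',y,p'+\mu\nu q,\tau')-\mu h(x,y,p+\nu q,\tau).
\end{equation}
For $\mu=1$ we can argue in the same way at a minimum point of $\psi-\Psi^-$. The two inequalities give
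\[
|l'-l|\le\eta+\sup_{y\in\T^N,\ |q|\le M}|h(x',y,p'+q,\tau')-h(x,y,p+q,\tau)| .
\]
Here $\eta$ is arbitrary and $M$ does not depend on $(x,p,\tau)$. Taking $(x,p,\tau)=(x',p',\tau')$ shows that the constant is unique. Letting $(x,p,\tau)\to(x',p',\tau')$ shows that $G$ is continuous. The required bound on $G$ is in Proposition \ref{propcell}.

Taking $\mu=1$ and $(x,p,\tau)=(x',p',\tau'+s)$ in \eqref{transfer}, we get $l'-l\le\eta-a_0s$, whence \eqref{F1}. Finally, let $\mu<1$, $|\tau|\le R$, $\tau'=\mu\tau$ and $|x'-x|+|p'-\mu p|\le r$, with $r$ given by \eqref{F2} for $h$. Whatever $q$ is,
\[
(p'+\mu\nu q)-\mu(p+\nu q)=p'-\mu p .
\]
So the right-hand side of \eqref{transfer} is at most $\eta+C_*(1-\mu)$, and $G$ satisfies \eqref{F2} with the same $r$.
\end{proof}

We can now return to $\bar H$. By \eqref{F1}, $G(x,p,\cdot)$ is an increasing bijection of $\R$. Problem \eqref{cellH} is solvable if and only if $G(x,p,-c)=l$, hence for exactly one constant $c=\bar H(x,p,l)$. The function $\bar H$ is decreasing in $l$, and it is continuous by \eqref{F1} and the continuity of $G$. Moreover,
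\begin{equation}\label{sign}
\tau+\bar H(x,p,l)\quad\text{and}\quad G(x,p,\tau)-l\quad\text{have the same sign.}
\end{equation}
Therefore the equations in \eqref{eff} and \eqref{effG} have the same subsolutions and the same supersolutions.

\begin{remark}
The correctors of \cite{BCT} are continuous viscosity solutions of \eqref{cellH}, so $\bar H$ is the effective Hamiltonian defined there. For $\sigma>1$, Proposition \ref{propcell} gives
\[
\bar H(x,p,l)=A(x)\Big(\int_{\T^N}\frac{H(x,y,p)}{a(x,y)}\,dy-l\Big),\qquad A(x)=\Big(\int_{\T^N}\frac{dy}{a(x,y)}\Big)^{-1}.
\]
In the formula displayed in the arXiv version of \cite[Proposition 7.1]{BCT}, the factor $A(x)$ multiplies only $l$. This is a misprint: the solvability condition in the proof given there leads to the expression above.
\end{remark}

\section{Homogenization for all $\sigma\in(0,2)$}\label{sechom}

Let $\kappa=\max\{1,\sigma\}$, so that $\epsilon^{\kappa-1}\to\nu$ as $\epsilon\to0$. The next lemma shows how $\LL$ arises from $\I$.

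\begin{lema}\label{scaling}
Let $f_\epsilon(z)=\epsilon^\kappa f(z/\epsilon)$. Then $\I(f_\epsilon,0)\to\LL(f,0)$ as $\epsilon\to0$, uniformly for $f\in\FF_M$.
\end{lema}

\begin{proof}
We change variables by $z=\epsilon\xi$. If $\sigma<1$, the bound $|f(\xi)|\le2M\min\{1,|\xi|\}$ gives $|\I(f_\epsilon,0)|\le CM\epsilon^{1-\sigma}$.

If $\sigma\ge1$, put $q=Df(0)$ and $e_\epsilon(\xi)=(k(\epsilon\xi)-k(0))|\xi|^{-N-\sigma}$. Since $\xi|\xi|^{-N-\sigma}$ is odd,
\[
\I(f_\epsilon,0)+(-\Delta)^{\sigma/2}f(0)=\int_{\R^N}\big[f(\xi)-\1(\xi)\langle q,\xi\rangle\big]e_\epsilon(\xi)\,d\xi-\Big\langle q,\int_{B_{1/\epsilon}\setminus B}\xi\,e_\epsilon(\xi)\,d\xi\Big\rangle .
\]
The first integral is bounded by $M\int\min\{1,|\xi|^2\}|e_\epsilon|\,d\xi$, which tends to zero by dominated convergence. If $\sigma>1$, the last integral tends to zero for the same reason. If $\sigma=1$, it equals the integral in \eqref{drift} with $\rho=\epsilon$, and so tends to $b$.
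\end{proof}

\begin{teo}[Homogenization]\label{main}
Let $\sigma\in(0,2)$ and $u_0\in BUC(\R^N)$. Assume \eqref{E}, \eqref{H0}, \eqref{H1}, \eqref{H2} and, if $\sigma=1$, also \eqref{drift} and \eqref{holder}. Let $\bar H$ be defined by the cell problem \eqref{cellH}. Then the solutions $u^\epsilon$ of \eqref{eq} converge locally uniformly in $\bar Q_T$ to a viscosity solution $u$ of \eqref{eff}, and
\begin{equation}\label{unif}
\lim_{t\to0}\ \sup_{x\in\R^N}|u(x,t)-u_0(x)|=0 .
\end{equation}
The function $u$ is the only solution of \eqref{eff} that is bounded and continuous in $\bar Q_T$. In particular, it is the only one satisfying \eqref{unif}.
\end{teo}

\begin{proof}
By \eqref{initial}, the half-relaxed limits $\bar u=\limsup^*u^\epsilon$ and $\underline u=\liminf_*u^\epsilon$ are bounded and equal $u_0$ at $t=0$. We show that $\bar u$ is a subsolution of \eqref{effG}.

Let $\phi\in C^2_b(\bar Q_T)$, and let $\bar u-\phi$ have a global maximum, equal to zero, at $(x_0,t_0)\in Q_T$. Put $p=D\phi(x_0,t_0)$ and $\tau=\phi_t(x_0,t_0)$. By (V1) we must prove that
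\begin{equation}\label{goal}
G(x_0,p,\tau)\le\I(\phi(\cdot,t_0),x_0).
\end{equation}
Let $C=2+\sup_\epsilon|u^\epsilon-\phi|_\infty$. Adding $C\chi_\beta(x-x_0)+(t-t_0)^2$ to $\phi$ leaves $p$ and $\tau$ unchanged, and by \eqref{chi} it changes the right-hand side of \eqref{goal} as little as we wish. We may therefore assume that the maximum is strict, and that $u^\epsilon-\phi\le-1$ outside a compact set independent of $\epsilon$.

Fix $\eta>0$, and take $M$ and $\Psi^+$ from Lemma \ref{regular} for the data $(x_0,p,\tau)$. Since $\Psi^+$ is bounded, along a sequence $\epsilon\to0$ the function
\[
u^\epsilon(x,t)-\phi(x,t)-\epsilon^\kappa\Psi^+(x/\epsilon)
\]
has global maximum points $(x_\epsilon,t_\epsilon)\to(x_0,t_0)$. Let $f\in\FF_M$, which depends on $\epsilon$, satisfy \eqref{Psi} at $y_\epsilon=x_\epsilon/\epsilon$. Then $u^\epsilon(x,t)-\phi(x,t)-f_\epsilon(x-x_\epsilon)$ also has a global maximum at $(x_\epsilon,t_\epsilon)$. As $f_\epsilon$ can serve as a test function,
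\[
h\big(x_\epsilon,y_\epsilon,D\phi(x_\epsilon,t_\epsilon)+\epsilon^{\kappa-1}Df(0),\phi_t(x_\epsilon,t_\epsilon)\big)\le\I(\phi(\cdot,t_\epsilon),x_\epsilon)+\I(f_\epsilon,0).
\]
The constant $M$ does not depend on $\epsilon$. So Lemma \ref{scaling} and the uniform continuity in Lemma \ref{hadm} give
\[
h(x_0,y_\epsilon,p+\nu Df(0),\tau)\le\I(\phi(\cdot,t_0),x_0)+\LL(f,0)+o(1).
\]
By \eqref{Psi}, the left-hand side is at least $G(x_0,p,\tau)+\LL(f,0)-\eta$. We cancel $\LL(f,0)$ and let $\epsilon\to0$, then $\eta\to0$. This proves \eqref{goal}.

The same argument, with minima and $\Psi^-$, shows that $\underline u$ is a supersolution of \eqref{effG}. By Proposition \ref{propG} we can apply Theorem \ref{comparison} with $F=G$, and we obtain $\bar u\le\underline u$. Hence $u^\epsilon$ converges locally uniformly in $\bar Q_T$ to $u=\bar u=\underline u$, which solves \eqref{eff} by \eqref{sign}. Property \eqref{unif} follows from \eqref{initial}, and uniqueness from \eqref{sign} and Theorem \ref{comparison}.
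\end{proof}

\end{document}
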